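\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Prism}{{\boldsymbol{\Delta}}}
\newcommand{\Bdr}{{\mathrm{B_{dR}^+}}}
\newcommand{\BBdrp}{{\mathbb{B}_{\mathrm{dR}}^+}}
\newcommand{\Ainf}{{\mathrm{A_{inf}}}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\calO}{\mathcal{O}}
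\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Lan}{\mathbb{L}^{\mathrm{an}}}
\newcommand{\pe}{{\mathrm{pro\acute{e}t}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\ra}{\rightarrow}
\newcommand{\rra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Prismatic cohomology over the de Rham period ring]{A short proof of the comparison theorems for prismatic cohomology over the de Rham period ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Guo's main theorem on the prismatic cohomology of rigid spaces over $\Bdr$ from the Poincar\'e lemma for polynomial rings. Three of its four parts turn out to need no hypothesis on the singularities.
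\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main theorems}
Fix a perfectoid field $K$ over $\mathbb{Q}_p$ containing the $p$-power roots of unity. Write $\theta:\Bdr\ra K$ for Fontaine's map and $\xi$ for a generator of its kernel. By discarding the Frobenius, Guo \cite{Guo26} adapted the prismatic site of Bhatt--Scholze \cite{BS22} to rigid spaces over $K$. He then compared its cohomology with pro-\'etale, infinitesimal and Hodge cohomology. The purpose of this article is to give a short proof of that theorem.\footnote{Numbered references to \cite{Guo26}, and our descriptions of its proofs, follow the arXiv version.}

Here are the objects of the site, as in \cite[Definition 2.2.1]{Guo26}.

\begin{definition}\label{def prism}
Let $X=\Spa(R)$ be affinoid over $K$. A \emph{prism} over $X$ is a noetherian, $\xi$-torsionfree, $\xi$-adically complete $\Bdr$-algebra $A$ with a $K$-algebra map $R\ra A/\xi$, such that every $A/\xi^m$ is of finite type over a Tate algebra over $\Bdr/\xi^m$. Morphisms are the $\Bdr$-algebra maps that are $R$-linear modulo $\xi$.
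\end{definition}

The topology is indiscrete, so the cohomology of the structure sheaf is a derived limit over all prisms:
\[
R\Gamma_\Prism(X/\Bdr):=R\varprojlim_A A .
\]
This is an $\mathbb{E}_\infty$-algebra over $\Bdr$, functorial in $X$. The functor extends to all rigid spaces by taking the limit over the affinoids that map to a given space. The theorem concerns its values on affinoids.

\begin{theorem}\label{main}
Let $X$ be an affinoid rigid space over $K$. In \textup{(i)--(iii)} all structures are $\Bdr$-linear, compatible with the $\mathbb{E}_\infty$-structures, and natural in $X$.
\begin{enumerate}[(i)]
\item (Pro-\'etale comparison) One has a map
\[
R\Gamma_\Prism(X/\Bdr)\rra R\Gamma_\pe(X,\BBdrp),
\]
and for smooth $X$ it is an isomorphism.
\item (Infinitesimal comparison) One has maps
\[
R\Gamma_{\inf}(X/\Bdr)\rra L\eta_\xi R\Gamma_\Prism(X/\Bdr)\rra R\Gamma_\Prism(X/\Bdr),
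\]
the second being the canonical one. For smooth $X$ the first is an isomorphism.
\item (Hodge--Tate filtration) If $X$ is l.c.i., then $R\Gamma_\Prism(X/\Bdr)\otimes^L_\Bdr K$ carries an exhaustive increasing filtration $(F_n)_{n\geq0}$ with
\[
\gr_n^F\cong R\Gamma(X,L{\wedge}^n\Lan_{X/K})(-n)[-n].
\]
\item (Galois invariant) Let $K$ be the completed algebraic closure of a complete discretely valued field $k$ with perfect residue field, and let $X=Y_K$ with $Y$ affinoid over $k$. Then $R\Gamma_\Prism(X/\Bdr)$ is the value at the point of a condensed $\mathbb{E}_\infty$-algebra $\ul{R\Gamma}_\Prism(X/\Bdr)$ over $\Bdr$ with $G_k$-action. Its condensed group cohomology is given by an isomorphism of $\mathbb{E}_\infty$-algebras
\[
R\Gamma(G_k,\Bdr)\otimes^L_kR\Gamma_{\inf}(Y/k)\cong R\Gamma(G_k,\ul{R\Gamma}_\Prism(X/\Bdr)).
\]
The algebra and the isomorphism are natural in $Y$.
\end{enumerate}
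\end{theorem}

\begin{remark}[Hypotheses]
For l.c.i.\ $X$ this is \cite[Theorem 1.1.2]{Guo26}. Our proof uses that hypothesis only in (iii).
\end{remark}

\begin{remark}[Inputs]
No result of \cite{Guo26} is used. Besides commutative algebra and functional analysis, we quote only foundational facts about the theories with which prismatic cohomology is compared. These are the formal properties of the analytic cotangent complex, the de Rham description of infinitesimal cohomology, the local structure of the pro-\'etale site, the cochain description of condensed group cohomology, and Tate's computation of $\rH^*(G_k,K(j))$. Each is stated where it is needed.
\end{remark}

The next two subsections describe the argument.

\subsection{The divided de Rham complex}
Choose a surjection $P=\Bdr\langle T_1,\ldots,T_r\rangle\ra R$. Its kernel $J$ contains $\xi$. Let $D$ be the $\xi$-adic completion of the subring $P[J/\xi]\subset P[1/\xi]$, and let $\Omega^\bullet$ be the continuous de Rham complex of $P$ over $\Bdr$.

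\begin{theorem}\label{intro dR}
For every affinoid $X=\Spa(R)$ there is an isomorphism of $\mathbb{E}_\infty$-algebras
\[
R\Gamma_\Prism(X/\Bdr)\cong C:=\Bigl(D\rra D\otimes_P\frac{\Omega^1}{\xi}\rra\cdots\rra D\otimes_P\frac{\Omega^r}{\xi^r}\Bigr).
\]
\end{theorem}

The reason is that the coproduct of $D$ with \emph{any} prism $A$ is a completed polynomial ring $A[x_1,\ldots,x_r]^\wedge$, whatever the singularities of $R$. The de Rham complexes of these rings resolve the structure sheaf by acyclic sheaves, and the global sections of the resolution are $C$.

\begin{example}
Let $R=K\langle T\rangle/(f)$ with $f\neq0$. Lift $f$ to $P$ and put $y=f/\xi$. Then $C/\xi$ is the complex $R[y]\ra R[y]\frac{dT}{\xi}$ with differential $y^n\mapsto nf'y^{n-1}\frac{dT}{\xi}$. The Hodge--Tate filtration is the filtration by total degree in $y$ and $dT/\xi$.
\end{example}

\subsection{One filtration for all comparisons}
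The complex $C$ is the completion of $\bigcup_n\xi^{-n}\Fil^n\Omega^\bullet$, where $\Fil^n\Omega^i=J^{n-i}\Omega^i$. Hence
\[
C/\xi=\colim_n\,(\gr^n\Omega^\bullet)(-n).
\]
In the l.c.i.\ case the terms of this colimit form the Hodge--Tate filtration, which gives (iii). In the smooth case they are the truncations of $C/\xi$, and this is the associated graded of the isomorphism in (ii). If $X$ is defined over $k$, the colimit is a direct sum of Tate twists, and Tate's theorem gives (iv). For (i), the same polynomial de Rham complexes resolve $\BBdrp$. This gives the map, and one cocycle computation shows that it is an isomorphism.

The complex $C$ already occurs in \cite[Section 4.3]{Guo26}. There it is obtained for l.c.i.\ algebras with a chosen flat lift, by means of \v{C}ech--Alexander complexes and a variant of Simpson's functor. The natural Hodge--Tate filtration is then built from simplicial resolutions of affinoid algebras and a derived prismatic cohomology. The pro-\'etale comparison uses an enlarged site, a K\"unneth formula and a comparison of cotangent complexes, and (iv) uses solid base change. All of these steps are absent here. In addition, a Baire category argument replaces the use of Nagata compactification and Riemann extension in \cite[Section 2.1]{Guo26}.

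\subsection{Other comments}
\begin{remark}[Origin of the methods]
The proof of Theorem \ref{intro dR} is Grothendieck's linearization, as presented in \cite[\S6]{BO78}. Versions of it exist for Tsuji's Higgs site \cite[Chapter IV]{AGT16} and for integral prismatic sites \cite{GLQ22,Ogu22,Tsu24}; see also \cite{Tia21}. On the pro-\'etale site our resolution is a variant of the Poincar\'e lemma of \cite[\S6]{Sch13}. Obtaining functoriality from a colimit over all coordinates is a device of \cite[\S\S12--13]{BMS18}.

The filtration on $\eta_\xi$ in Section \ref{sec inf} is Deligne's d\'ecalage; compare \cite[Proposition 5.8]{BMS19}. The observation that the map of de Rham complexes lands in $\eta_\xi C$ is from \cite[Section 6]{Guo26}. The Baire argument is the one behind Grothendieck's factorization theorem; compare \cite[\S8]{Sch02}.
\end{remark}

\begin{remark}[Related work]
The algebraic analogue of the theory in characteristic zero is due to Wa{\ss}muth \cite{Was19}, and Antieau relates it to derived de Rham cohomology in \cite[\S10]{Ant25}. Bosco \cite{Bos23} compares infinitesimal cohomology with the d\'ecalage of the cohomology of $\BBdrp$, without a prismatic site.

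Wu \cite{Wu26} constructs a $\Bdr$-cohomology of analytic rings from Hochschild homology. In his theory the graded pieces of the filtration on infinitesimal cohomology are the steps of a Hodge--Tate filtration, as they are here. This relation parallels the description of the Nygaard filtration in \cite[\S15]{BS22}. Wu compares his theory with Guo's for smooth affinoids, by way of Guo's version of Simpson's functor.
\end{remark}

\paragraph{\textbf{Leitfaden of the paper}}
Section \ref{sec site} computes coproducts with the envelope $D$, and Section \ref{sec dR} deduces Theorem \ref{intro dR}. Parts (iii), (ii), (i) and (iv) of Theorem \ref{main} are proved, in this order, in Sections \ref{sec HT}--\ref{sec Galois}.

\medskip
\paragraph{\textbf{Conventions and notations}}
Only the ideal $(\xi)$ matters in the statements, and we take $\xi=\log[\epsilon]$ with $\epsilon=(1,\zeta_p,\zeta_{p^2},\ldots)$. For a $K$-module $M$ put $M(j)=M\otimes_K\xi^j\Bdr/\xi^{j+1}\Bdr$.

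Let $\rA_m=\Ainf/(\ker\theta)^m$ and $\rB_m=\rA_m[1/p]=\Bdr/\xi^m$. For a finite set of variables $T$, let $\rA_m\langle T\rangle$ be the $p$-adic completion of $\rA_m[T]$, and put
\[
\rB_m\langle T\rangle=\rA_m\langle T\rangle[1/p],\qquad \Bdr\langle T\rangle=\varprojlim_m\rB_m\langle T\rangle.
\]
The last ring is $\xi$-torsionfree and $\xi$-adically complete, with reductions $\rB_m\langle T\rangle$. In particular it is noetherian.

Finite modules over a noetherian Banach algebra carry their canonical Banach topology, for which submodules are closed and linear maps are continuous \cite[3.7.2, 3.7.3]{BGR}. An affinoid is l.c.i.\ if its local rings are complete intersections. Commutative differential graded algebras (cdgas) are regarded as $\mathbb{E}_\infty$-algebras.

\section{Prismatic site over $\Bdr$}\label{sec site}
The goal of this section is to compute the coproduct of an arbitrary prism with an envelope.

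\subsection{Algebraic preliminary}
A prism is not given with a $p$-adic topology, so we have to explain how Tate algebras map to it.

\begin{lemma}\label{lifting}
Let $S$ be an algebra of finite type over a Tate algebra $\rB_m\langle Z\rangle$, and let $T=(T_1,\ldots,T_r)$.
\begin{enumerate}[(i)]
\item A $\rB_m$-algebra map $\rB_m\langle T\rangle\ra S$ is determined by the images of the $T_i$.
\item Let $\phi:K\langle T\rangle\ra S/\xi$ be a $K$-algebra map, and let $a_i\in S$ lift $\phi(T_i)$. Then $\phi$ lifts to a $\rB_m$-algebra map $\rB_m\langle T\rangle\ra S$ with $T_i\mapsto a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $S$ is noetherian, and its residue fields at maximal ideals are finite over $K$ by the Nullstellensatz. By Krull's intersection theorem, equalities in $S$ or in $S/\xi$ can therefore be tested in quotient rings of finite length over $\rB_m$.

(i) We may assume that $S$ has finite length over $\rB_m$. Take two maps that agree on the $T_i$, and let $\mathfrak a$ be the intersection of their kernels. The space $K\langle T\rangle/\mathfrak aK\langle T\rangle$ is finite dimensional and Hausdorff, so the dense subspace $K[T]$ surjects onto it. Since $\xi$ is nilpotent, we get $\rB_m\langle T\rangle=\rB_m[T]+\mathfrak a$. Hence the two maps agree.

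(ii) Write $S/\xi$ as the union of finite $K\langle Z\rangle$-submodules $M_1\subset M_2\subset\cdots$, and put
\[
W_j=\{(f,y)\in K\langle T\rangle\times M_j:\ \phi(f)=y\}.
\]
The maps from $K\langle T\rangle$ and from $M_j$ to a finite dimensional quotient ring of $S/\xi$ have closed kernels, so they are continuous. Thus $W_j$ is closed, and is a Banach space. The images of the $W_j$ cover $K\langle T\rangle$. By Baire's theorem one of them is not meagre, and by the open mapping theorem it is all of $K\langle T\rangle$. So the image of $\phi$ lies in one $M_j$, and its $K\langle Z\rangle$-span is a finite $K\langle Z\rangle$-algebra.

Maps of affinoid algebras are continuous \cite[6.1.3/1]{BGR}, so $\phi(T_i)$ is power-bounded in this finite algebra. It is therefore integral over $\calO_K\langle Z\rangle$ \cite[6.3.5/1]{BGR}. Lift an integral equation and raise it to the $m$-th power. This gives a monic polynomial $h_i$ over $\rA_m\langle Z\rangle$ with $h_i(a_i)=0$. The ring $\rA_m\langle Z\rangle[T]/(h_i(T_i))_i$ is finite free over $\rA_m\langle Z\rangle$, hence $p$-adically complete. We obtain maps
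\[
\rA_m\langle T\rangle\rra\rA_m\langle Z\rangle[T]/(h_i(T_i))_i\rra S,\qquad T_i\longmapsto a_i.
\]
Now invert $p$. The resulting map reduces to $\phi$ by (i), applied with $m=1$.
\end{proof}

\subsection{Envelopes and coproducts}
Let $R$ be an affinoid $K$-algebra. A \emph{set of coordinates} is a finite set $\Sigma\subset R^\circ$ such that $K\langle T_s:s\in\Sigma\rangle\ra R$, $T_s\mapsto s$, is surjective. These sets are directed under inclusion.

\begin{convention}\label{naturality}
A morphism of pairs $(R,\Sigma)\ra(R',\Sigma')$ is a map $\rho:R\ra R'$ with $\rho(\Sigma)\subset\Sigma'$. It acts on variables by $T_s\mapsto T_{\rho(s)}$.

If $F$ is a functor on pairs, then $R\mapsto\colim_\Sigma F(R,\Sigma)$ is a functor of $R$. Indeed, it is the left Kan extension of $F$ along $(R,\Sigma)\mapsto R$, because for given $\rho$ and $\Sigma$ the sets $\Sigma'\supset\rho(\Sigma)$ are again directed. This operation does not change a functor that depends only on $R$. So, to construct natural maps between functors of $R$, it suffices to construct them naturally in $(R,\Sigma)$. The same applies over $k$.
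\end{convention}

Given $\Sigma$, put
\[
P=\Bdr\langle T_s:s\in\Sigma\rangle,\qquad J=\ker(P\ra R),\qquad \partial_s=\partial/\partial T_s.
\]
The \emph{envelope} $D$ is the $\xi$-adic completion of the finitely generated $P$-algebra
\[
P[J/\xi]=\bigcup_{n\geq0}\xi^{-n}J^n\subset P[1/\xi].
\]
It is noetherian and $\xi$-torsionfree, and $J$ maps to zero in $D/\xi$. So $D$ is a prism. The derivations $\xi\partial_s$ preserve $P[J/\xi]$, and hence act on $D$.

\begin{lemma}\label{maps from D}
Let $A$ be a prism. Evaluation at the $T_s$ is a bijection from the set of maps of prisms $D\ra A$ to the set of families $(a_s)_{s\in\Sigma}$ in $A$ such that $a_s$ lifts the image of $s$ in $A/\xi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lifting} to every $A/\xi^m$. It shows that such a family comes from a unique $\Bdr$-algebra map $g:P\ra A$, and that $g$ lifts $P\ra R\ra A/\xi$. Thus $g(J)\subset\xi A$. As $A$ is $\xi$-torsionfree and complete, $g$ extends uniquely to $D$.
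\end{proof}

\begin{construction}\label{Taylor}
Let $A$ be a $\xi$-torsionfree, $\xi$-adically complete $\Bdr$-algebra with a map $R\ra A/\xi$. Let $g:P\ra A$ be a $\Bdr$-algebra map lifting $P\ra R\ra A/\xi$. Put
\[
a_s=g(T_s),\qquad x_s=\frac{T_s-a_s}{\xi}\in A[1/\xi][T_s:s\in\Sigma].
\]
The $x_s$ generate a polynomial ring $A[x]$. Changing $g$ translates them by elements of $A$, so this subring is independent of $g$. Let $A_\Sigma$ be its $\xi$-adic completion. Taylor's formula defines
\begin{equation}\label{eq Taylor}
\iota:P\rra A_\Sigma,\qquad \iota(f)=\sum_{\alpha\in\mathbb{N}^\Sigma}g(\partial^\alpha f)\frac{(\xi x)^\alpha}{\alpha!}.
\end{equation}
This is a $\Bdr$-algebra map by the Leibniz rule, and it satisfies
\begin{equation}\label{eq derivations}
\iota(T_s)=a_s+\xi x_s=T_s,\qquad \iota\circ\xi\partial_s=\frac{\partial}{\partial x_s}\circ\iota .
\end{equation}
Since $\iota\equiv g$ modulo $\xi$, we have $\iota(J)\subset\xi A_\Sigma$. So $\iota$ extends uniquely to $D$, and \eqref{eq derivations} continues to hold there.
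\end{construction}

\begin{proposition}\label{coproduct}
If $A$ is a prism, then $A\ra A_\Sigma\xleftarrow{\ \iota\ }D$ is a coproduct diagram of prisms. It is independent of $g$ and functorial in $(R,\Sigma,A)$.
\end{proposition}

\begin{proof}
A map $g$ exists by Lemma \ref{maps from D}, and $A_\Sigma$ is a prism because $A_\Sigma/\xi^m=(A/\xi^m)[x]$. By the same lemma, $\iota$ is the only map of prisms with $T_s\mapsto T_s$. This gives independence and functoriality.

Let $h:A\ra A'$ be a map of prisms. Its extensions to $A_\Sigma$ correspond to families $(b_s)$ in $A'$, through $x_s\mapsto b_s$. The composite with $\iota$ sends $T_s$ to $h(a_s)+\xi b_s$. Every lift of the image of $s$ has this form for exactly one $b_s$. By Lemma \ref{maps from D}, the extensions of $h$ are thus in bijection with the maps $D\ra A'$.
\end{proof}

\section{From de Rham to prismatic}\label{sec dR}
We now prove Theorem \ref{intro dR}, in a form that is natural in $(R,\Sigma)$.

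\subsection{The divided de Rham complex}
Let $\Omega^\bullet$ be the exterior algebra over $P$ on the $dT_s$, with $df=\sum_s\partial_sf\,dT_s$. Define
\[
\Fil^n\Omega^i=J^{n-i}\Omega^i,\qquad\text{where }J^a=P\text{ for }a\leq0.
\]
This is a multiplicative filtration by subcomplexes, and $\xi\Fil^n\subset\Fil^{n+1}$. Each $\gr^n\Omega^\bullet$ is a complex of finite $R$-modules in degrees $[0,n]$, with $R$-linear differential. Consider the two cdgas
\[
\wh\Omega^\bullet=\varprojlim_n\Omega^\bullet/\Fil^n,\qquad
C=C_\Sigma=\Bigl(\bigcup_{n\geq0}\xi^{-n}\Fil^n\Bigr)^\wedge .
\]
Here the increasing union is taken in $\Omega^\bullet[1/\xi]$, and the completion is $\xi$-adic. Thus $C^i=D\otimes_P\xi^{-i}\Omega^i$, and $C$ is the exterior algebra over $D$ on the $dT_s/\xi$, with $df=\sum_s(\xi\partial_sf)\,dT_s/\xi$.

Multiplying the union by $\xi^m$ gives $\bigcup_n\xi^{-n}\Fil^{n+m}$. Therefore
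\begin{equation}\label{eq reduction}
C/\xi^m=\colim_n\frac{\xi^{-n}\Fil^n}{\xi^{-n}\Fil^{n+m}},\qquad\text{and in particular}\quad
C/\xi=\colim_n\,(\gr^n\Omega^\bullet)(-n).
\end{equation}

\subsection{The Poincar\'e lemma}
For $A$ as in Construction \ref{Taylor}, let $E_\Sigma(A)$ be the $\xi$-adic completion of the algebraic de Rham complex $\Omega^\bullet_{A[x]/A}$. It is the exterior algebra over $A_\Sigma$ on the elements $dx_s=dT_s/\xi$. By \eqref{eq derivations} we have maps of cdgas
\begin{equation}\label{eq zigzag}
A\xrightarrow{\ \sim\ }E_\Sigma(A)\xleftarrow{\ \iota\ }C_\Sigma .
\end{equation}
The first is an $A$-linear homotopy equivalence, since it comes from the homotopy equivalence $\mathbb{Q}\ra\Omega^\bullet_{\mathbb{Q}[x]/\mathbb{Q}}$ by base change and completion.

\begin{theorem}\label{dR}
For every affinoid $X=\Spa(R)$, the maps \eqref{eq zigzag} induce isomorphisms of $\mathbb{E}_\infty$-algebras over $\Bdr$, natural in $(R,\Sigma)$:
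\[
R\Gamma_\Prism(X/\Bdr)\xrightarrow{\ \sim\ }R\varprojlim_AE_\Sigma(A)\xleftarrow{\ \sim\ }C_\Sigma.
\]
\end{theorem}

\begin{proof}
Only the second arrow needs an argument. The complexes $C_\Sigma$ and $E_\Sigma(A)$ are bounded, and their terms are free over $D$ and $A_\Sigma$ on the same finite bases. So it suffices to show that $D\ra R\varprojlim_AA_\Sigma$ is an isomorphism.

Let $\calP$ be the category of prisms, and $\calP_{D/}$ that of prisms under $D$. By Proposition \ref{coproduct}, the functor $L:A\mapsto A_\Sigma$ is left adjoint to the forgetful functor $U:\calP_{D/}\ra\calP$. On functors with values in abelian groups, precomposition with $U$ is then left adjoint to precomposition with $L$. Both operations are exact, and they preserve the constant functor $\mathbb{Z}$. So for any such functor $F$ on $\calP_{D/}$ we have
\[
R\varprojlim_{\calP}F\circ L=R\mathrm{Hom}(\mathbb{Z},F\circ L)=R\mathrm{Hom}(\mathbb{Z},F)=F(D).
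\]
The last equality holds because $D$ is initial in $\calP_{D/}$. Now take $F(A)=A$.
\end{proof}

\section{Hodge--Tate filtration}\label{sec HT}
Here we show that the colimit in \eqref{eq reduction} is the filtration required in Theorem \ref{main} (iii).

\subsection{The l.c.i.\ case}
Assume that $R$ is l.c.i., and let $I=J/\xi P$ be the kernel of $P/\xi\ra R$. As $P/\xi$ is regular, $I$ is locally generated by a regular sequence \cite[Theorem 21.2]{Mat86}. So $N=I/I^2$ is a finite projective $R$-module, and $I^a/I^{a+1}=\mathrm{Sym}^aN$. Put $V=R\otimes_P\Omega^1$. Let $\Kos_n$ be the Koszul complex of $d:N\ra V$, placed in degrees $[0,n]$:
\[
\Kos_n=\bigl(\mathrm{Sym}^nN\rra\mathrm{Sym}^{n-1}N\otimes_RV\rra\cdots\rra{\wedge}^nV\bigr).
\]

\begin{lemma}\label{Koszul}
Naturally in $(R,\Sigma)$, we have $\Kos_n\cong R\Gamma(X,L{\wedge}^n\Lan_{X/K})[-n]$.
\end{lemma}

\begin{proof}
The analytic cotangent complex has functorial transitivity triangles. It is the module of continuous differentials for a smooth map, and it is the algebraic cotangent complex for a closed immersion (\cite[\S7.2]{GR03}, \cite[\S5.2]{Guo21}). For a regular immersion the latter is the conormal module in degree $-1$ \cite[III.3.2]{Ill71}.

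The triangle of $K\ra P/\xi\ra R$ thus identifies $\Lan_{X/K}$ functorially with the complex of vector bundles $d:N\ra V$ in degrees $-1,0$. In characteristic zero, $L{\wedge}^n$ of such a complex is the sign-isotypic part of its $n$-th tensor power, which is $\Kos_n[n]$. Finally, vector bundles on $X$ have no higher cohomology.
\end{proof}

\begin{proposition}\label{HT sequence}
Multiplication by $\xi$ and reduction modulo $\xi$ give exact sequences of complexes
\[
0\rra(\gr^{n-1}\Omega^\bullet)(1)\rra\gr^n\Omega^\bullet\rra\Kos_n\rra0.
\]
\end{proposition}

\begin{proof}
The complex $\Kos_n$ is the $n$-th graded piece of $\Omega^\bullet/\xi$ for the filtration by the $I^{n-i}(\Omega^i/\xi)$. So both arrows are maps of complexes. It remains to check that
\[
0\rra J^{a-1}/J^a\xrightarrow{\ \xi\ }J^a/J^{a+1}\rra I^a/I^{a+1}\rra0
\]
is exact, and we may localize at a maximal ideal containing $J$. Lift a regular sequence generating $I$ to $f_1,\ldots,f_c$. Then $\xi,f_1,\ldots,f_c$ is a regular sequence generating $J$. Hence $\bigoplus_aJ^a/J^{a+1}$ is the polynomial ring over $R$ on these elements \cite[Theorem 16.2]{Mat86}, and $\bigoplus_aI^a/I^{a+1}$ is its quotient by the variable $\xi$.
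\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
As $C$ is $\xi$-torsionfree, $C/\xi$ computes $R\Gamma_\Prism(X/\Bdr)\otimes^L_\Bdr K$. By \eqref{eq reduction} and Proposition \ref{HT sequence}, the complexes
\[
F_n:=(\gr^n\Omega^\bullet)(-n)
\]
form an increasing, exhaustive and multiplicative filtration of the cdga $C/\xi$, with graded pieces $\Kos_n(-n)$. Lemma \ref{Koszul} identifies these pieces, and Convention \ref{naturality} makes the filtration natural in $X$.
\end{proof}

\subsection{Smooth case}
\begin{corollary}\label{HT smooth}
Let $X$ be smooth. Then $F_n\ra\tau^{\leq n}(C/\xi)$ is a quasi-isomorphism for every $n$. Moreover there is a natural isomorphism of graded $R$-algebras
\[
\bigoplus_n\rH^n(C/\xi)\cong\bigoplus_n\Omega^n_{R/K}(-n)
\]
sending the class of $dT_s/\xi$ to $ds/\xi$. Here $\Omega^n_{R/K}$ denotes continuous differentials.
\end{corollary}

\begin{proof}
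By Lemma \ref{Koszul}, the surjection ${\wedge}^jV\ra\Omega^j_{R/K}$ gives a quasi-isomorphism $\Kos_j\ra\Omega^j_{R/K}[-j]$. So $(C/\xi)/F_n$ has cohomology only in degrees $>n$, whereas $F_n$ lives in degrees $\leq n$. This proves the first claim, and gives
\[
\rH^n(C/\xi)=\rH^n(F_n)=\rH^n(F_n/F_{n-1})=\Omega^n_{R/K}(-n).
\]
These identifications respect products, since the degree $n$ term of $F_n$ is $({\wedge}^nV)(-n)$.
\end{proof}

\section{Infinitesimal comparison}\label{sec inf}
This section derives Theorem \ref{main} (ii) from Corollary \ref{HT smooth}.

\subsection{Two recollections}\label{recollections}
Infinitesimal cohomology is computed by the completed de Rham complex of an embedding \cite[Theorems 4.1.1 and 7.2.3]{Guo21}. In our notation, this says that there is a filtered isomorphism
\begin{equation}\label{eq inf}
R\Gamma_{\inf}(X/\Bdr)\cong\wh\Omega^\bullet ,
\end{equation}
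and likewise for an affinoid over $k$. The isomorphism is constructed from the cosimplicial cdga whose $q$-th term is $\wh\Omega^\bullet$ formed with $q+1$ copies of the variables. Its totalization projects onto $\wh\Omega^\bullet$ and onto the \v{C}ech--Alexander complex, and both projections are quasi-isomorphisms. In particular \eqref{eq inf} is an isomorphism of $\mathbb{E}_\infty$-algebras, natural in $(R,\Sigma)$.\footnote{In \cite{Guo21} the field $K$ is algebraically closed, which plays no role in this computation. For smooth $X$, the right side of \eqref{eq inf} is the local definition used in \cite[\S13]{BMS18}.}

Since $C$ is $\xi$-torsionfree, $L\eta_\xi C$ is represented by the complex
\[
(\eta_\xi C)^i=\{c\in\xi^iC^i:\ dc\in\xi^{i+1}C^{i+1}\};
\]
see \cite[\S6]{BMS18}. This is a sub-cdga of $C$, and its inclusion is the canonical map $L\eta_\xi C\ra C$.

\subsection{The comparison}
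\begin{proof}[Proof of Theorem \ref{main} (ii)]
The map $\Omega^\bullet\ra C$ sends $\Fil^n$ into $\xi^nC$. So it extends to a map of cdgas $\wh\Omega^\bullet\ra C$ with the same property. Every form of degree $i$ lies in $\Fil^i$, and its differential lies in $\Fil^{i+1}$. Hence the map factors as
\[
\wh\Omega^\bullet\xrightarrow{\ \phi\ }\eta_\xi C\subset C .
\]
By \eqref{eq inf}, Theorem \ref{dR} and Convention \ref{naturality}, this gives the required natural maps.

Filter $\eta_\xi C$ by the subcomplexes $\eta_\xi C\cap\xi^nC$. In degree $i$, the $n$-th of them equals $(\eta_\xi C)^i$ if $n\leq i$, and $\xi^nC^i$ if $n>i$. The filtration is therefore complete, and its $n$-th graded piece is $\tau^{\leq n}(\xi^nC/\xi^{n+1}C)$. The map $\phi$ is filtered, and $\gr^n\phi$ is the $n$-th twist of
\[
F_n\rra\tau^{\leq n}(C/\xi).
\]
For smooth $X$ this is a quasi-isomorphism by Corollary \ref{HT smooth}. Both filtrations are complete, so $\phi$ is a quasi-isomorphism.
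\end{proof}

\section{Pro-\'etale comparison}\label{sec proet}
To prove Theorem \ref{main} (i), we apply \eqref{eq zigzag} to the sections of $\BBdrp$.

\subsection{The comparison map}
We use the following facts from \cite[Proposition 4.8, Lemma 4.10, Theorem 6.5]{Sch13}. The affinoid perfectoid objects $U$ form a basis of $X_\pe$. If $U$ corresponds to the perfectoid pair $(S,S^+)$, then $A=\BBdrp(U)$ is $\xi$-torsionfree and $\xi$-adically complete, and
\[
A/\xi^m=\bigl(W(S^{\flat+})/(\ker\theta)^m\bigr)[1/p],\qquad A/\xi=S=\wh\calO_X(U).
\]
The sheaves $\BBdrp$ and $\wh\calO_X$ have no higher cohomology on $U$. It follows that $R\Gamma_\pe(X,\BBdrp)$ is derived $\xi$-complete, with reduction $R\Gamma_\pe(X,\wh\calO_X)$.

The image of $s\in\Sigma$ lies in $S^+$. Lift it to $a_s\in W(S^{\flat+})$. The rings $W(S^{\flat+})/(\ker\theta)^m$ are $p$-adically complete, so $T_s\mapsto a_s$ defines a continuous map $g:P\ra A$ lifting $P\ra R\ra S$. Thus Construction \ref{Taylor} and the maps \eqref{eq zigzag} are available for $A$.

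By \eqref{eq Taylor}, $\iota$ maps $P/\xi^m$ continuously into the finite free $A/\xi^m$-module of polynomials of degree $<m$ in $x$. As $\rB_m[T]$ is dense in $P/\xi^m$, this property and the condition $\iota(T_s)=T_s$ characterize the algebra map $\iota$. Both are preserved by continuous maps of the rings $A$ and by substitutions $x_s\mapsto x_{\rho(s)}+\text{constant}$. So \eqref{eq zigzag} is independent of the $a_s$ and functorial in $(R,\Sigma,U)$.

Let $\calE$ be the sheafification of $U\mapsto E_\Sigma(\BBdrp(U))$. It is a $\xi$-torsionfree sheaf of cdgas resolving $\BBdrp$, and $C_\Sigma$ maps to its global sections. With Theorem \ref{dR} and Convention \ref{naturality}, we obtain a natural map of $\mathbb{E}_\infty$-algebras
\begin{equation}\label{eq proet}
R\Gamma_\Prism(X/\Bdr)\cong C_\Sigma\rra R\Gamma_\pe(X,\calE)\cong R\Gamma_\pe(X,\BBdrp).
\end{equation}

\subsection{Smooth case}
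\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $X$ be smooth. Both sides of \eqref{eq proet} are derived $\xi$-complete, so it suffices to treat the reduction
\begin{equation}\label{eq proet red}
C/\xi\rra R\Gamma_\pe(X,\calE/\xi)\cong R\Gamma_\pe(X,\wh\calO_X).
\end{equation}

\emph{Step 1: localization.} The target satisfies \v{C}ech descent for finite covers of $X$ by rational subsets. So does the source, by Corollary \ref{HT smooth} and Tate's acyclicity theorem for the sheaves $\Omega^n_{X/K}$. By \cite[Lemma 5.2]{Sch13}, $X$ is covered by rational subsets admitting a map to a torus $\Spa(K\langle u_1^{\pm1},\ldots,u_d^{\pm1}\rangle)$ that is a composite of rational embeddings and finite \'etale maps. Their intersections admit such maps too. We may thus assume that $X$ has one. We choose $\Sigma$ to contain the units $u_i\in R$.

\emph{Step 2: the target.} We recall the standard computation. Adjoining all $p$-power roots of the $u_i$ gives an affinoid perfectoid cover $X_\infty\ra X$ with group $\Gamma=\mathbb{Z}_p^d$. An element $\gamma=(\gamma_i)$ multiplies $u_i^\flat=(u_i,u_i^{1/p},\ldots)$ by $\epsilon^{\gamma_i}$. By \cite[Lemma 4.5 and the proof of Lemma 5.6]{Sch13},
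\[
R\Gamma_\pe(X,\wh\calO_X)=R\Gamma_{\mathrm{cont}}(\Gamma,R_\infty),\qquad
R_\infty=\wh{\bigoplus}_{a\in(\mathbb{Z}[1/p]\cap[0,1))^d}\,R\,u^a.
\]
Let $M_i$ be the completed sum over those $a$ whose first nonzero entry is $a_i$. The $i$-th basis vector $e_i$ of $\Gamma$ acts on each summand of $M_i$ by a $p$-power root of unity $\zeta\neq1$. As $|\zeta-1|\geq|p|$, the operator $e_i-1$ has a continuous inverse on $M_i$. It also acts as zero on cohomology, so $M_i$ has no cohomology. Therefore
\[
\rH^*_\pe(X,\wh\calO_X)=\rH^*_{\mathrm{cont}}(\Gamma,R)={\wedge}^*_R\,\mathrm{Hom}_{\mathrm{cont}}(\Gamma,R).
\]

\emph{Step 3: degree one.} On cohomology, \eqref{eq proet red} is a map of graded $R$-algebras. By Corollary \ref{HT smooth}, its source is the exterior algebra on the classes of the forms $dT_{u_i}/\xi$. It remains to see that these classes map to a basis of $\mathrm{Hom}_{\mathrm{cont}}(\Gamma,R)$.

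On $X_\infty$, the form $dT_{u_i}/\xi$ has the primitive $x_i=(T_{u_i}-[u_i^\flat])/\xi$ in $\calE^0$. Up to sign, its class is thus that of the cocycle
\[
\gamma\longmapsto\gamma x_i-x_i=-\frac{[\epsilon]^{\gamma_i}-1}{\xi}\,[u_i^\flat]\equiv-\gamma_iu_i\pmod\xi .
\]
The $u_i$ are units, so these $d$ homomorphisms form a basis.
\end{proof}

\section{Galois invariant}\label{sec Galois}
We finish with Theorem \ref{main} (iv). Let $k$, $K$ and $X=Y_K$ be as in that statement. Write $G=G_k$, and let $\chi$ be the cyclotomic character, through which $G$ acts on $\xi$. We use the canonical embedding $k\ra\Bdr$, which is continuous and $G$-invariant.

\subsection{Group cohomology}
Every $k$-Banach space $V$ is isomorphic to a space $c_0(\Lambda,k)$ of null families \cite[\S10]{Sch02}. By the open mapping theorem, $V\wh\otimes_k-=c_0(\Lambda,-)$ therefore preserves exact complexes of Banach spaces. This applies to $K\wh\otimes_k-$, and to the functor of continuous maps $\Cont(S,-)=\Cont(S,k)\wh\otimes_k-$ for a profinite set $S$.

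Write $\Cont(G^\bullet,-)$ for the complex of continuous cochains. Let
\[
H=k\oplus k\log\chi\subset\Cont(G^\bullet,k),
\]
a subcomplex in degrees $0$ and $1$ with zero differential.

\begin{lemma}\label{Tate}
Let $V$ be a $k$-Banach space with trivial $G$-action. Then $H\otimes_kV\ra\Cont(G^\bullet,V\wh\otimes_kK)$ is a quasi-isomorphism, and $\Cont(G^\bullet,V\wh\otimes_kK(j))$ is exact for $j\neq0$.
\end{lemma}

\begin{proof}
For $V=k$ this is Tate's theorem \cite[\S\S3.2--3.3]{Tat67}. The general case follows by applying $V\wh\otimes_k-$.
\end{proof}

A Banach space $V$ defines the solid abelian group $\ul V:S\mapsto\Cont(S,V)$. Solid groups are stable under limits and colimits, and have no higher cohomology on profinite sets \cite[Theorem 5.8]{Sch19}. For a bounded complex $M$ of solid $G$-modules, the bar resolution therefore shows that the condensed group cohomology $R\Gamma(G,M)=R\mathrm{Hom}_{\mathbb{Z}[G]}(\mathbb{Z},M)$ is the total complex of $M(G^\bullet)$; compare \cite[Appendix B]{Bos21}. Evaluation on a profinite set commutes with limits and filtered colimits.

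\subsection{Galois invariant of cohomology}
Let $Y=\Spa(R_0)$, and let $\Sigma\subset R_0^\circ$ be a set of coordinates over $k$. It is also one for $R=R_0\wh\otimes_kK$. Put $P_0=k\langle T_s:s\in\Sigma\rangle$ and $I_0=\ker(P_0\ra R_0)$. Let $\Omega_0^\bullet$ be the continuous de Rham complex of $P_0$ over $k$, filtered by $\Fil^n\Omega_0^i=I_0^{n-i}\Omega_0^i$. Its completion $\wh\Omega_0^\bullet$ computes $R\Gamma_{\inf}(Y/k)$, as recalled in \S\ref{recollections}. The group $G$ acts on $\Omega^\bullet$ through the coefficients and preserves the filtration. The filtered map $\Omega_0^\bullet\ra\Omega^\bullet$ lands in the invariants.

\begin{construction}
The terms of $\Omega^\bullet/\Fil^N$ are finite modules over the noetherian Banach algebra $P/\xi^N$. The differential and the $G$-action are induced from $\Omega^\bullet/\xi^N$, so they are continuous. Hence the quotients in \eqref{eq reduction} are complexes of Banach $G$-modules. The transition maps and products between them are linear or bilinear over $P$, so they are continuous too. Put
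\[
\ul C_m=\colim_n\ul{\xi^{-n}\Fil^n/\xi^{-n}\Fil^{n+m}},\qquad\ul C_\Sigma=\varprojlim_m\ul C_m .
\]
These are $G$-equivariant condensed cdgas over $\Bdr$ with solid terms. By \eqref{eq reduction}, the value of $\ul C_\Sigma$ at the point is $C_\Sigma$. We define
\[
\ul{R\Gamma}_\Prism(X/\Bdr)=\colim_{\Sigma\subset R_0^\circ}\ul C_\Sigma .
\]
This is natural in $Y$, and its value at the point is $R\Gamma_\Prism(X/\Bdr)$ by Theorem \ref{dR}.

The transition maps of this last colimit are quasi-isomorphisms. Indeed, enlarging $\Sigma$ induces quasi-isomorphisms on the complexes of Banach spaces $\Fil^n/\Fil^{n+m}$, by \eqref{eq inf}. Since $\Cont(S,-)$ is exact, it does so on each $\ul C_m(S)$, and then on the limit of this surjective tower. So any single $\ul C_\Sigma$ represents $\ul{R\Gamma}_\Prism(X/\Bdr)$.
\end{construction}

\begin{lemma}\label{splitting}
The map $\Omega_0^\bullet\ra\Omega^\bullet$ and multiplication by powers of $\xi$ give an isomorphism of complexes of Banach $G$-modules
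\[
\bigoplus_{a=0}^n\gr^a\Omega_0^\bullet\,\wh\otimes_k\,K(n-a)\xrightarrow{\ \sim\ }\gr^n\Omega^\bullet .
\]
\end{lemma}

\begin{proof}
On finite $P_0$-modules, base change to $P/\xi$ is the exact functor $-\wh\otimes_kK$. So $P/\xi$ is flat over $P_0$. The element $\xi$ is a nonzerodivisor in the Jacobson radical of the noetherian ring $P$. By the local criterion \cite[Theorem 22.3]{Mat86}, the map $P_0[t]\ra P$, $t\mapsto\xi$, is therefore flat. Since $J=(I_0,t)P$, flat base change gives
\[
\bigoplus_bJ^b/J^{b+1}=\Bigl(\bigoplus_bI_0^b/I_0^{b+1}\Bigr)[t]\otimes_{R_0}R .
\]
Hence the map in the statement is bijective in each degree. It commutes with $d$ and with $G$ by construction. It is a linear isomorphism of finite $R$-modules, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Multiplying cochains by invariant forms gives compatible maps of double complexes
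\[
\mu_m:H\otimes_k(\Omega_0^\bullet/\Fil^m)\rra\ul C_m(G^\bullet),\qquad m\geq0 .
\]
Both towers vanish for $m=0$ and have surjective transition maps. The kernel of $\ul C_{m+1}\ra\ul C_m$ is $\colim_n\ul{(\gr^{n+m}\Omega^\bullet)(-n)}$. By Lemma \ref{splitting}, the map induced on the kernels of the transition maps is thus
\[
H\otimes_k\gr^m\Omega_0^\bullet\rra\bigoplus_{a\geq0}\Cont\bigl(G^\bullet,\ \gr^a\Omega_0^\bullet\,\wh\otimes_k\,K(m-a)\bigr).
\]
Apply Lemma \ref{Tate} in each de Rham degree. The summands with $a\neq m$ are exact, and the map to the summand $a=m$ is a quasi-isomorphism. By induction, every $\mu_m$ is a quasi-isomorphism on total complexes. Passing to the limit, we get
\begin{equation}\label{eq Galois}
H\otimes_k\wh\Omega_0^\bullet\xrightarrow{\ \sim\ }R\Gamma(G,\ul C_\Sigma).
\end{equation}

For $Y=\Spa(k)$ and $\Sigma=\emptyset$, this says that $H\ra R\Gamma(G,\Bdr)$ is a quasi-isomorphism. In general, \eqref{eq Galois} is the restriction to $H$ of the product map of $\mathbb{E}_\infty$-algebras
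\[
R\Gamma(G,\Bdr)\otimes_k\wh\Omega_0^\bullet\rra R\Gamma(G,\ul C_\Sigma).
\]
This map is therefore an isomorphism. It is natural in $(R_0,\Sigma)$, and Convention \ref{naturality} completes the proof.
\end{proof}

\begin{thebibliography}{BMS19}

\bibitem[AGT16]{AGT16} A.~Abbes, M.~Gros and T.~Tsuji, \emph{The $p$-adic Simpson correspondence}, Ann. of Math. Stud. 193, Princeton Univ. Press, 2016.

\bibitem[Ant25]{Ant25} B.~Antieau, \emph{Filtrations and cohomology II: the Gauss--Manin connection}, arXiv:2511.14731.

\bibitem[BO78]{BO78} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton Univ. Press, 1978.

\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

\bibitem[BMS19]{BMS19} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019), 199--310.

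\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[Bos21]{Bos21} G.~Bosco, \emph{On the $p$-adic pro-\'etale cohomology of Drinfeld symmetric spaces}, arXiv:2110.10683.

\bibitem[Bos23]{Bos23} G.~Bosco, \emph{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.

\bibitem[GR03]{GR03} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[GLQ22]{GLQ22} M.~Gros, B.~Le~Stum and A.~Quir\'os, \emph{Cartier transform and prismatic crystals}, arXiv:2203.09897.

\bibitem[Guo21]{Guo21} H.~Guo, \emph{Crystalline cohomology of rigid analytic spaces}, arXiv:2112.14304.

\bibitem[Guo26]{Guo26} H.~Guo, \emph{Prismatic cohomology of rigid analytic spaces over de Rham period ring}, J. Inst. Math. Jussieu 25 (2026), 1127--1191; arXiv:2112.14746.

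\bibitem[Ill71]{Ill71} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[Ogu22]{Ogu22} A.~Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, arXiv:2204.06621.

\bibitem[Sch02]{Sch02} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Sch13]{Sch13} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1; corrigendum, ibid. 4 (2016), e6.

\bibitem[Sch19]{Sch19} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), lecture notes, Bonn, 2019.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Tia21]{Tia21} Y.~Tian, \emph{Finiteness and duality for the cohomology of prismatic crystals}, arXiv:2109.00801.

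\bibitem[Tsu24]{Tsu24} T.~Tsuji, \emph{Prismatic crystals and $q$-Higgs fields}, arXiv:2403.11676.

\bibitem[Was19]{Was19} N.~Wa{\ss}muth, master's thesis on prismatic cohomology in characteristic zero, 2019.

\bibitem[Wu26]{Wu26} Z.~Wu, \emph{Hochschild homology of analytic rings and $B_{\mathrm{dR}}^+$-cohomology}, arXiv:2611.36180.

\end{thebibliography}
\end{document}
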